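# Optimal tail inference using extreme U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic minimax error for estimating an extreme value index $\gamma\in\mathbb R$, including the constant and at every confidence level. The distance to the Generalized Pareto model may be bounded by an arbitrary non-increasing envelope, and no second-order regular variation is assumed. The error solves one explicit equation, which is invariant under $\gamma\mapsto-1-\gamma$, and is attained by averages of extreme U-statistics. For an unknown envelope, we construct a threshold selection rule that satisfies an oracle inequality for all envelopes at once. Its leading constant is arbitrarily close to one and cannot be made smaller than one. In the Generalized Pareto model, we show that the extreme U-Pickands estimator is not uniformly minimum variance unbiased, and we construct an exactly unbiased estimator that is asymptotically efficient for every real $\gamma$.

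**Keywords:** U-statistic, extreme value index, Generalized Pareto distribution, minimax estimation, threshold selection.

## 1. Introduction

Suppose that $X_1,\dots,X_n$ is an independent random sample from a distribution $F$ with tail quantile function $U=(1/(1-F))^{\leftarrow}$. If $U$ is smooth, the tail has the *local index*
$$g(t)=1+\frac{t\,U''(t)}{U'(t)}. \tag{1.1}$$
This function is constant precisely for Generalized Pareto (GP) distributions. If $g(t)\to\gamma$, then $F$ is in the domain of attraction (DoA) of the extreme value distribution with index $\gamma$. We ask how accurately $\gamma$ can be estimated when $|g-\gamma|\le A$ for a non-increasing function $A$, known or unknown.

Oorschot, Segers and Zhou [19] developed the distribution theory of extreme U-statistics, which average a function of the top order statistics over all blocks of a given size. In their simulations, the resulting U-Pickands estimator beats the GP maximum likelihood (ML) estimator for some distributions and loses for others. They asked whether, at block size three, it is uniformly minimum variance unbiased in the GP model. They also suggested studying U-statistics of fixed degree computed from threshold exceedances. Their comparison concerns particular estimators, as does the comparison of block maxima with peaks over threshold in [2].

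In this work we compare all estimators. Put
$$a(\gamma)=\max(1+\gamma,-\gamma),\qquad A_a(t)=a\int_1^\infty A(ty)\,y^{-a-1}\,dy, \tag{1.2}$$
and let $\delta_n(a,A,z)$ be the solution $\delta>0$ of
$$\int_0^n\bigl(\delta-A_a(n/x)\bigr)_+^2\,dx=a^2z^2. \tag{1.3}$$
Our main result, Theorem 3.1, states that this number, with $a=a(\gamma)$, is asymptotically the smallest error that can be guaranteed at one-sided confidence level $\Phi(z)$. It is attained by averaging the exceedance U-statistics suggested in [19] over block sizes and thresholds. Theorem 4.1 treats unknown $A$. A single data-driven threshold achieves the error (1.3) with $z=\sqrt{2\ln\ln n}$, simultaneously for all $A$ and $\gamma$. By Theorem 4.2, the constant in this bound cannot be lowered.

Optimal rates of convergence were found in [13] for $\gamma>0$ and in [8] for real $\gamma$. The closest result on constants is that of Drees [9], who used a white noise approximation to obtain upper and lower bounds on the minimax risk for $\gamma>0$. Threshold selection under second-order regular variation is treated in [6, 11]. Without that assumption, guarantees were obtained in [1, 3, 12, 16], and the need for a factor $\ln\ln n$ was discovered in [3]. These four papers require $\gamma>0$ and do not give sharp constants.

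Several of our tools are borrowed. Weights of the form $(\delta-\text{bias bound})_+$ come from linear minimax theory [5, 20], and their power-law case appears in the kernel estimators of [4]. The selection rule follows Lepski's principle, for which sharp constants in white noise were obtained in [17]. Tuning a Pickands-type estimator by a pilot estimate goes back to [7, 21].

The main difficulty for real $\gamma$ is that location and scale are unknown, the support moves with the parameters, and the likelihood is irregular for $\gamma\le-1/2$. We overcome it with two observations. The variance of our U-statistics is governed by a quadratic form that does not distinguish $\gamma$ from $-1-\gamma$. Their kernels are also monotone in $g$, which controls the bias without any expansion.

Section 2 deals with GP samples and Section 3 with the DoA. The threshold is selected in Section 4. Section 5 lists open problems, and the proofs are in the appendices.

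## 2. Asymptotic theory: GP samples

### 2.1. Kernels and theorem

Write $x_{(1)}\ge x_{(2)}\ge\dots$ for descending order statistics. For integers $q\ge1$ and $m\ge q+2$, define the location-scale invariant kernel
$$K_q(x_1,\dots,x_m)=\ln\frac{(x_{(q)}-x_{(q+1)})^{q+1}}{(x_{(q+1)}-x_{(q+2)})^{q}\,(x_{(q)}-x_{(q+2)})}, \tag{2.1}$$
with value zero if one of these spacings vanishes. The kernel $K_1$ is the Pickands kernel of [19]. Every $K_q$ is one of the elemental estimators of McRobie [18], who proved their unbiasedness in the GP model.

Let $U_j^{m,q}$ be the average of $K_q$ over all $m$-subsets of the $j$ largest observations. Given a distribution $\pi$ on $\{q+2,\dots,d\}$ and a distribution $\mu$ on $\{d,\dots,n\}$, put
$$T_j=\sum_m\pi_mU_j^{m,q},\qquad T_\mu=\sum_j\mu_jT_j,\qquad v(\mu)^2=\sum_{i,j}\frac{\mu_i\mu_j}{\max(i,j)}. \tag{2.2}$$
A subscript $\mu$ always denotes such an average over $j$. The $\operatorname{GP}(\gamma)$ distribution is the one with tail quantile function $h_\gamma(t)=\int_1^tu^{\gamma-1}du$.

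**Theorem 2.1.** *There are permutation and location-scale invariant estimators $\hat\gamma_n$, $n\ge3$, such that for every $\gamma\in\mathbb R$ and for $\operatorname{GP}(\gamma)$ samples,*
$$\mathbb E[\hat\gamma_n]=\gamma\ \text{ for all } n,\qquad \limsup_{n\to\infty}n\operatorname{var}\hat\gamma_n\le a(\gamma)^2.$$

For $\gamma>-1/2$, the number $a(\gamma)^2/n$ is the Cramér–Rao bound when the scale is unknown [22]. For $\gamma\le-1/2$, it is the Cramér–Rao bound even when both endpoints are known. The variance of the ML estimator was already matched asymptotically in [21]. What Theorem 2.1 adds is that exact unbiasedness on the whole real line costs nothing asymptotically.

The question in [19] has a negative answer.

**Proposition 2.2.** *For no $n\ge3$ is the U-Pickands estimator $U_n^{3,1}$ uniformly minimum variance unbiased in $\{\operatorname{GP}(\gamma):\gamma\in\mathbb R\}$. For $n\ge4$, it fails to be so even among location-scale invariant estimators.*

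### 2.2. Background and sketch of the proof

Let $S_1,\dots,S_n$ be independent unit exponential variables and put $S_{(n+1)}=0$. The variables $Z_i=h_\gamma(e^{S_i})$ form a $\operatorname{GP}(\gamma)$ sample. By Rényi's representation, the variables $E_i=i(S_{(i)}-S_{(i+1)})$ are independent unit exponentials.

Consider a block of unit exponentials whose size has distribution $\pi$. Let $f$ be the density of its $(q+1)$-th largest element, and let $W'$ be its $(q+2)$-th largest element. For large $q$ and smooth weights, the asymptotic variance of $\sqrt j\,T_j$ turns out to be close to
$$\int(\gamma f-f')^2e^s\,ds=\int\bigl\{f'^2+\gamma(\gamma+1)f^2\bigr\}e^s\,ds. \tag{2.3}$$
This identity follows by integration by parts, for any absolutely continuous $f$ on $\mathbb R$ with $\int(f^2+f'^2)e^sds<\infty$.

The right-hand side depends on $\gamma$ only through $a(\gamma)$, and increases with it. For $\gamma\in[-a,a-1]$, that is, for $a(\gamma)\le a$, it is therefore at most $\int(af+f')^2e^sds$. Up to a factor $a$, the operator $f\mapsto af+f'$ undoes convolution with the exponential distribution of rate $a$. This explains the smoothing in (1.2). It also suggests taking $f$ close to the density $f_*$ of
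$$W=E+E'/a,$$
where $E$ and $E'$ are independent unit exponentials. Indeed, $af_*+f_*'=ae^{-s}$ for $s>0$.

**Proposition 2.3.** *For all $a>1/2$ and $\tau>0$, there are $q$, $\pi$ and a constant $c$ with the following properties.*

*(a) The distribution functions of $W'$ and $W$ differ by at most $\tau$.*

*(b) For $\operatorname{GP}(\gamma)$ samples with $\gamma\in[-a,a-1]$, and for $d\le j\le n$,*
$$T_j=\gamma+N_j+R_j,\qquad N_j=\sum_{i\le j}b_{ij}(E_i-1),$$
*where the $b_{ij}$ are deterministic, $|b_{ij}|\le c/j$ and $\mathbb E[R_j^2]\le c/j^2$.*

*(c) If the smallest support point of $\mu$ is $j_0$, then*
$$(\operatorname{var}N_\mu)^{1/2}\le a\,v(\mu)+\tau j_0^{-1/2}+cj_0^{-3/2}.$$

For $0<\varepsilon\le1/8$, we call $T_j$ *tuned to $(a,\varepsilon)$* if $q$ and $\pi$ are chosen in this way with $\tau=\varepsilon^4$.

When $a$ has to be estimated, we set aside the first $\lceil n^{1/2}\rceil$ observations. From these we compute $\tilde\gamma=U_j^{3,1}$ with $j=\lceil n^{1/4}\rceil$, and put
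$$\tilde a=\varepsilon\lceil a(\tilde\gamma)/\varepsilon\rceil+\varepsilon. \tag{2.4}$$
The statistics tuned to $(\tilde a,\varepsilon)$ are then computed from the other observations. Theorem 2.1 follows by letting $\varepsilon$ tend to zero slowly.

## 3. Minimax theory: samples from the DoA

### 3.1. Conditions and general result

An *envelope* is a non-increasing function $A:(1,\infty)\to[0,\infty]$ that tends to zero at infinity. Put $t_A=\inf\{t:A(t)<\infty\}$.

**Condition 1.** On $(t_A,\infty)$, the function $U$ has a positive, locally absolutely continuous derivative, and $|g-\gamma|\le A$ almost everywhere.

Nothing is assumed below the level $t_A$. Let $\mathcal F(\Gamma,A)$ be the class of all $F$ that satisfy Condition 1 for some $\gamma=\gamma(F)\in\Gamma$. Every distribution satisfying the von Mises condition $g\to\gamma$ belongs to such a class. This includes all distributions satisfying Condition 3 in [19], as well as the normal distribution, for which $g$ converges only logarithmically.

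Fix $\alpha\in(0,1/2)$. Following Huber's criterion [15], define the *radius* $r_n(\hat\gamma)$ of an estimator as the infimum of all $r$ such that
$$\mathbb P_F(\hat\gamma>\gamma+r)\le\alpha\quad\text{and}\quad\mathbb P_F(\hat\gamma<\gamma-r)\le\alpha\qquad\text{for all }F\in\mathcal F(\Gamma,A).$$
For such $r$, the interval $[\hat\gamma-r,\hat\gamma+r]$ has coverage at least $1-2\alpha$ over the class.

**Theorem 3.1.** *Let $\Gamma\subset\mathbb R$ be a compact interval with non-empty interior. Put $a=\max_{\gamma\in\Gamma}a(\gamma)$ and $z=\Phi^{-1}(1-\alpha)$. For every envelope $A$,*
$$\frac{\inf_{\hat\gamma}r_n(\hat\gamma)}{\delta_n(a,A,z)}\to1,\qquad n\to\infty,$$
*where the infimum is over all estimators. The limit is the same if the infimum is restricted to the statistics $T_\mu$ in (2.2). Both statements remain true if $A$ depends on $n$, provided $\delta_n(a,A,z)\to0$.*

Since $\Gamma$ may be arbitrarily short, the theorem identifies the local difficulty at every $\gamma$, including $\gamma=-1/2$. The problems at $\gamma$ and $-1-\gamma$ are equally hard, whatever the envelope.

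A uniformly asymptotically normal estimator with maximal bias $b$ and standard deviation $\sigma$ has radius $b+z\sigma$ to first order. Varying $z$ therefore gives the optimal trade-off between bias and variance.

For $A=0$, equation (1.3) gives the parametric error $az/\sqrt n$. For $A(t)=Ct^\rho$ with $\rho<0$, we have $A_a=aA/(a-\rho)$, and for large $n$,
$$\delta_n(a,A,z)=\left\{\frac{aC}{a-\rho}\left(\frac{(1-\rho)(1-2\rho)}{2\rho^2}\cdot\frac{a^2z^2}{n}\right)^{-\rho}\right\}^{1/(1-2\rho)}. \tag{3.1}$$

### 3.2. Comparison with a single threshold

The bias of $T_k$ is governed by the non-decreasing function
$$B(k)=\frac1k\int_0^kA_a(n/x)\,dx=\mathbb E\bigl[A(e^Wn/k)\bigr],\qquad0<k\le n. \tag{3.2}$$
Put $\delta_n'=\inf_{0<k\le n}\{B(k)+az/\sqrt k\}$.

**Corollary 3.2.** *In the setting of Theorem 3.1, for every $\eta>0$ and all large $n$, a single statistic $T_j$ has radius at most $(1+\eta)\delta_n'$. With $\delta_n=\delta_n(a,A,z)$,*
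$$1\le\delta_n'/\delta_n\le\bigl(1-\tfrac12e^{-3/2}\bigr)^{-1}<1.126.$$
*If $A(t)=Ct^\rho$ and $\lambda=(1-\rho)/(1-2\rho)$, then for large $n$,*
$$1<\delta_n'/\delta_n=\tfrac12(2/\lambda)^\lambda\le\tfrac12e^{2/e}<1.044.$$

Suppose $\gamma>-1/2$, $a=1+\gamma$ and $g(t)-\gamma\sim Ct^\rho$. Then $B(k)$ and $a/\sqrt k$ are the asymptotic bias and standard deviation of the GP ML estimator based on $k$ excesses [10]. The best trade-off between them is thus strictly suboptimal, but only slightly so. No estimator, whether based on disjoint, sliding or all blocks or on any other principle, can improve on $\delta_n'$ asymptotically by more than $4.2\%$ for power envelopes, or by more than $11.2\%$ for arbitrary ones.

## 4. Selecting the threshold

Now let the envelope be unknown. Take $T_j$ tuned to $(a,\varepsilon)$, and put
$$z_n=\sqrt{2\ln\ln n},\qquad\mathcal J_n=\{\lfloor ne^{-l\varepsilon}\rfloor:l=0,1,\dots\}\cap[d,n].$$
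Let $\mathcal M_n$ be the set of distributions on $\mathcal J_n$ whose largest support point is at most $\varepsilon^{-4}$ times the smallest. We *accept* $k\in\mathcal J_n$ if
$$|T_\mu-T_k|\le e^{2\varepsilon}az_n\,v(\mu)\qquad\text{for all }\mu\in\mathcal M_n\text{ supported in }[d,k]. \tag{4.1}$$
The smallest grid point is always accepted. Let $\hat k$ be the largest accepted one.

The estimator $\hat\gamma_n^\varepsilon$ is obtained by computing $\tilde a$ in (2.4) and then computing $T_{\hat k}$, with $a=\tilde a$, from the remaining observations. If there are too few observations for this, we put $\hat\gamma_n^\varepsilon=0$. The estimator is location-scale invariant and depends only on $\varepsilon$.

The usual Lepski rule compares $T_k$ with individual statistics $T_j$. Rule (4.1) compares it with their averages, one of which is nearly minimax for the unknown envelope.

**Theorem 4.1.** *Let $\eta>0$ and choose $\varepsilon\le1/8$ with $e^{15\varepsilon}\le1+\eta$. For every compact $\Gamma\subset\mathbb R$ and every envelope $A^*$,*
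$$\sup_{A\le A^*}\ \sup_{F\in\mathcal F(\Gamma,A)}\mathbb P_F\Bigl(|\hat\gamma_n^\varepsilon-\gamma|>(1+\eta)\,\delta_n\bigl(a(\gamma),A,z_n\bigr)\Bigr)\to0.$$
*If $F$ is a GP distribution, then moreover, for every $z>0$,*
$$\limsup_{n\to\infty}\mathbb P_F\bigl(\sqrt n\,|\hat\gamma_n^\varepsilon-\gamma|>(1+\eta)a(\gamma)z\bigr)\le2\{1-\Phi(z)\}.$$

Taking $A(t)=\operatorname{ess\,sup}_{u\ge t}|g(u)-\gamma|$ gives an oracle inequality for each individual von Mises distribution. The next theorem shows that the constant cannot be improved, even if only the exponent of a power envelope is unknown.

**Theorem 4.2.** *Let $\Gamma$ have non-empty interior, and let $C>0$, $\rho_1<\rho_2<0$ and $0<\eta<1$. For every sequence of estimators $\hat\gamma_n$,*
$$\sup_{\rho\in[\rho_1,\rho_2]}\ \sup_{F\in\mathcal F(\Gamma,Ct^\rho)}\mathbb P_F\Bigl(|\hat\gamma_n-\gamma|>(1-\eta)\,\delta_n\bigl(a(\gamma),Ct^\rho,z_n\bigr)\Bigr)\to1.$$

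## 5. Discussion and open problems

The minimax results concern quantiles of the error. For mean squared error, nonlinear estimators can improve slightly on linear ones already in Gaussian models [5], and we have not determined the exact constant. We have also not settled whether some other estimator is uniformly minimum variance unbiased at a fixed sample size.

The degree $d$ is large when $\varepsilon$ is small, and we make no claim about finite-sample performance. Finding good kernels of low degree is a natural next step. Analogues of (1.3) for endpoints and extreme quantiles also remain to be found.

## Appendix A. Preliminary representations and bounds

Put $V(s)=U(e^s)$, so that $V''(s)/V'(s)=g(e^s)$. We couple $X_i=V(S_i)$ with $Z_i=h_\gamma(e^{S_i})$, and write $T_j^Z$ for $T_j$ computed from the $Z_i$. The letter $c$ denotes positive constants that may change from line to line and do not depend on $n$, $j$ or the envelope.

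The left-hand side of (1.3) increases strictly and continuously from $0$ to $\infty$, so $\delta_n$ is well defined. For $b\ge1$ we have $A_a\le A_{ba}\le bA_a$. This gives the following property.

**(S)** *The number $\delta_n(a,A,z)$ is a non-decreasing function of $a$, $A$ and $z/\sqrt n$. Multiplying $a$ or $z/\sqrt n$ by $b\ge1$ multiplies it by at most $b$. For fixed $a$ and $A$, it tends to zero with $z/\sqrt n$.*

We use two consequences of Hoeffding's decomposition [14]. A U-statistic of degree $m$ in $j$ independent variables, with kernel variance $\zeta$, has variance at most $(m/j)\zeta$. Its difference from its Hájek projection has variance at most $(m/j)^2\zeta$.

**Lemma A.1.** *Consider a block of $m\ge q+2$ observations.*

*(a) $K_q(Z)$ is a function of $\gamma,E_q,E_{q+1}$ only. Its mean is $\gamma$, and its second moment is locally bounded in $\gamma$.*

*(b) If $|V''/V'-\gamma|\le b$ on $(0,\infty)$ for a bounded non-increasing function $b$, then*
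$$|K_q(X)-K_q(Z)|\le2(E_q+E_{q+1})\,b(S_{(q+2)}),\qquad|\mathbb EK_q(X)-\gamma|\le\mathbb E\,b(S_{(q+2)}).$$

*Proof.* Let $L(x)=\ln(x_{(q)}-x_{(q+1)})$, and let $x^{-i}$ be $x$ without its $i$-th coordinate. Inspection shows that $K_q(x)=\sum_{i=1}^m\{L(x)-L(x^{-i})\}$. If $L_m$ denotes $L$ evaluated on $m$ i.i.d. variables, it follows that
$$\mathbb EK_q=m(\mathbb EL_m-\mathbb EL_{m-1}). \tag{A.1}$$
For GP samples,
$$L_m=\gamma S_{(q+1)}+\ln h_\gamma(e^D),\qquad D=E_q/q,\qquad S_{(q+1)}=\sum_{i=q+1}^mE_i/i. \tag{A.2}$$
Hence $\mathbb EK_q(Z)=\gamma$.

The rest is a comparison in the convex transform order of [23]. With $D'=E_{q+1}/(q+1)$, we have $K_q(X)=(q+1)\ln r-\ln(1+r)$, where
$$r=\int_0^DV'(S_{(q+1)}+x)\,dx\Big/\int_{-D'}^0V'(S_{(q+1)}+x)\,dx.$$
The derivative of $K_q$ with respect to $\ln r$ lies in $(0,q+1)$. Let $r_\gamma$ be the ratio $r$ for $V'(s)=e^{\gamma s}$. It depends only on $\gamma,D,D'$, and $0\le\partial_\gamma\ln r_\gamma\le D+D'$. Comparison with $\gamma=0$ gives the moment bound in (a).

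Put $b_0=b(S_{(q+2)})$. Dividing both integrands by $V'(S_{(q+1)})$ shows that $r_{\gamma-b_0}\le r\le r_{\gamma+b_0}$. This proves the first inequality in (b). The second follows by conditioning on $S_{(q+2)}$, which is independent of $(D,D')$, and applying (a) at $\gamma\pm b_0$. ∎

Given $S_{(j+1)}=s$, the $j$ largest exponential variables are distributed as $s$ plus an ordered unit exponential sample. Let $\Delta_j=T_j-T_j^Z$. Under Condition 1, and if $A(e^s)<\infty$, Lemma A.1 applied to $V(s+\cdot)$ gives
$$\bigl|\mathbb E[\Delta_j\mid S_{(j+1)}=s]\bigr|\le\mathbb EA(e^{s+W'})\le A(e^s),\qquad\operatorname{var}(\Delta_j\mid S_{(j+1)}=s)\le\frac{cA(e^s)^2}j. \tag{A.3}$$
Further, locally uniformly in $\gamma$,
$$\mathbb ET_j^Z=\gamma,\qquad\operatorname{var}T_j^Z\le c/j. \tag{A.4}$$

For the pilot $\tilde\gamma$, both $j$ and $S_{(j+1)}$ tend to infinity. It is therefore consistent uniformly on $\mathcal F(\Gamma,A)$, for fixed $A$ and compact $\Gamma$. Since $a(\gamma)\ge1/2$, we have, uniformly on this class and with probability tending to one,
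$$a(\gamma)\le\tilde a\le a(\gamma)+3\varepsilon\le e^{6\varepsilon}a(\gamma). \tag{A.5}$$

## Appendix B. Proof of Proposition 2.3

**Part 1: choice of the weights.** Since $a>1/2$ and $f_*(0)=0$, the density $f_*$, extended by zero, has finite norm $\{\int(f_*^2+f_*'^2)e^sds\}^{1/2}$. By shifting, truncating, mollifying and normalizing, we can approximate it arbitrarily well in this norm by a probability density $p\in C_c^\infty(0,\infty)$. This also gives approximation in $L^1$. Fix such a $p$ and put
$$\omega(m)=p(\ln(m/q)),\qquad\pi_m=c_q\,\omega(m)/m.$$
The normalizing constant $c_q$ tends to one as $q\to\infty$.

The $(q+2)$-th largest of $m$ unit exponentials has mean $\ln(m/q)+O(1/q)$ and variance at most $1/q$. Hence the distribution of $W'$ converges weakly to the one with density $p$. This proves (a) for $p$ close to $f_*$ and large $q$.

Let $Y_s$ be a unit rate Yule process started at $q+1$, so that
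$$\mathbb P(Y_s=m)=\binom{m-1}qe^{-(q+1)s}(1-e^{-s})^{m-q-1}.$$
The $(q+1)$-th largest of $m$ unit exponentials has density $m\,\mathbb P(Y_s=m)$. In terms of the generator $\mathcal G\omega(m)=m\{\omega(m+1)-\omega(m)\}$, we obtain
$$f^{(i)}(s)=c_q\,\mathbb E[\mathcal G^i\omega(Y_s)],\qquad i=0,1,2.$$
Here $\mathcal G\omega(m)=p'(\ln(m/q))+O(1/m)$ and $\mathcal G^2\omega(m)=O(1)$, uniformly in $q$. For large $q$, all three functions $\mathcal G^i\omega$ vanish outside $(q+1,Cq]$, for an integer $C$ depending on $p$. In particular $f$, extended by zero, is twice continuously differentiable. Moreover,
$$\mathbb P(Y_s\le Cq)=\mathbb P\{\operatorname{Bin}(Cq,e^{-s})\ge q+1\}\le\min\{1,(eCe^{-s})^{q+1}\}\le(eCe^{-s})^3.$$
Since $Y_s/q\to e^s$ in probability, we conclude that
$$|f|+|f'|+|f''|\le ce^{-3s}\ \text{ uniformly in }q,\qquad(f,f')\to(p,p')\ \text{ pointwise}. \tag{B.1}$$

**Part 2: the Hájek projection.** Let $\kappa(x)=\gamma/(1-e^{-\gamma x})$, read as $1/x$ if $\gamma=0$. With $D$ exponential of rate $q$, define
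$$\psi(s)=e^s\bigl\{\gamma f(s)+\mathbb E[\kappa(D)\{f(s-D)-f(s)\}]\bigr\}.$$
We have $|x\kappa(x)-1|\le|\gamma|x$. By Taylor's formula and (B.1), for large $q$,
$$|\psi|+|\psi'|\le ce^{-2s},\qquad|e^{-s}\psi-(\gamma f-f')|\le c\,\mathbb E[D(1+D)e^{3D}]\,e^{-3s}\le cq^{-1}e^{-3s}.$$
Put $\psi_*=e^s(\gamma f_*-f_*')$. Choosing first $p$ and then $q$, we can ensure that
$$\int_0^\infty(\psi-\psi_*)^2e^{-s}ds\le\tau^2\qquad\text{for all }\gamma\in[-a,a-1]. \tag{B.2}$$
From now on, $p$ and $q$ are fixed.

By invariance, $T_j^Z$ is a mixture of U-statistics in $j$ independent unit exponentials $S_i'$, whose order statistics are $S_{(i)}-S_{(j+1)}$. Therefore
$$T_j^Z=\gamma+\frac1j\sum_{i\le j}\Psi(S_i')+O_{L^2}(1/j) \tag{B.3}$$
for a centered, square integrable function $\Psi$. We claim that $\Psi=I\psi$, where $I\psi(s)=\int_0^s\psi-\psi(s)$. Note that for bounded functions and a unit exponential $S$, Fubini's theorem gives $\mathbb E[I\psi(S)]=0$ and $\mathbb E[I\psi_1(S)\,I\psi_2(S)]=\int\psi_1\psi_2e^{-s}ds$.

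Take $\chi\in C_c^\infty(0,\infty)$ and replace each $S_i'$ by $S_i'+t\chi(S_i')$. The new density, relative to the old one, is $1+t(\chi-\chi')+O(t^2)$ uniformly, and $\chi-\chi'=I\chi'$. The derivative at $t=0$ of $\sum_m\pi_m\mathbb EK_q$ is thus $\mathbb E[\Psi(S)\,I\chi'(S)]$.

We compute the same derivative from (A.2). By bounded convergence, the derivative of $\mathbb EL_m$ is $\mathbb E\bar\chi(S_{(q+1)})$, where
$$\bar\chi(s)=\gamma\chi(s)+\mathbb E[\kappa(D)\{\chi(s+D)-\chi(s)\}].$$
For a unit exponential $E$, we have $m\{\mathbb E\bar\chi(s+E/m)-\bar\chi(s)\}=\mathbb E\bar\chi'(s+E/m)$. By (A.1), the derivative of $\sum_m\pi_m\mathbb EK_q$ therefore equals
$$\int\bar\chi'f\,ds=\int\chi'\psi\,e^{-s}ds=\mathbb E[I\psi(S)\,I\chi'(S)].$$
Comparing the two expressions gives $\int(\Psi-I\psi)(e^{-s}\chi)'ds=0$ for all $\chi$. So $\Psi-I\psi$ is constant. It is also centered, which proves the claim.

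**Part 3: linearization.** Let $H(s)=\#\{i:S_i'\ge s\}$, and consider the martingale $M(s)=\int_0^sH-\#\{i:S_i'\le s\}$. Then
$$\sum_{i\le j}I\psi(S_i')=\int\psi(s)\,dM(s),\qquad\sum_{i\le j}\psi(\ln(j/i))(E_i-1)=\int\psi\bigl(\ln(j/H(s))\bigr)\,dM(s),$$
with both integrals taken over $\{H>0\}$. The function $u\mapsto\psi(-\ln u)$ is Lipschitz on $(0,1]$. By the martingale isometry, the mean squared difference of the two integrals is at most
$$c\sum_{i\le j}\mathbb E\bigl(e^{-S'_{(i)}}-i/j\bigr)^2\le c,$$
since the $e^{-S'_{(i)}}$ are uniform order statistics. Together with (B.3), this proves (b) with $b_{ij}=\psi(\ln(j/i))/j$.

**Part 4: variance.** The standard deviation of $N_\mu$ is the $L^2(0,\infty)$ norm of
$$x\mapsto\sum_j\mu_j\,j^{-1}\psi\bigl(\ln(j/\lceil x\rceil)\bigr)\,\mathbf 1\{x<j\}.$$
Replacing $\lceil x\rceil$ by $x$ changes the norm by at most $cj_0^{-3/2}$. By (B.2), replacing $\psi$ by $\psi_*$ then changes it by at most $\tau j_0^{-1/2}$.

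Substitute $x=e^{-s}$ and put $f_\mu(s)=\sum_j\mu_jf_*(s+\ln j)$. By (2.3), the square of the resulting norm is
$$\int_{\mathbb R}(\gamma f_\mu-f_\mu')^2e^sds\le\int_{\mathbb R}(af_\mu+f_\mu')^2e^sds=a^2\int_0^\infty\Bigl(\sum_{j>x}\frac{\mu_j}j\Bigr)^2dx=a^2v(\mu)^2. \tag{B.4}$$
This proves (c). ∎

## Appendix C. Proofs of Theorem 2.1 and Proposition 2.2

*Proof of Theorem 2.1.* Fix an integer $l\ge8$ and put $\varepsilon=1/l$. From the $n'\sim n$ observations not used by the pilot, compute $T_{n'}$ tuned to $(\min(\tilde a,l),\varepsilon)$. Only finitely many kernels can occur, so this estimator is defined for all large $n$.

Conditionally on the pilot, the estimator is unbiased for every real $\gamma$ and has variance $O(1/n)$, by (A.4). Proposition 2.3 and (A.5) show that $n$ times its variance is at most $e^{14/l}a(\gamma)^2+o(1)$, uniformly in $|\gamma|\le l-1$.

Choose an increasing sequence $n_l$ such that this bound is at most $e^{15/l}a(\gamma)^2$ for $n\ge n_l$. Use the $l$-th estimator for $n_l\le n<n_{l+1}$, and use $U_n^{3,1}$ for $n<n_8$. Finally, average over all permutations of the sample. This preserves the mean and does not increase the variance. ∎

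*Proof of Proposition 2.2.* For $\gamma\ge1$ and $i<j$,
$$\ln(Z_{(i)}-Z_{(j)})=\gamma S_{(i)}-\ln\gamma+\ln\bigl(1-e^{-\gamma(S_{(i)}-S_{(j)})}\bigr),$$
and the last term is bounded in $L^2$. Hence $K_q(Z)/\gamma\to E_q$ in $L^2$ as $\gamma\to\infty$.

The spacing $S_{(i)}-S_{(i+1)}$ lies between the two largest elements of exactly $i\binom{n-i}2$ triples. It follows that
$$U_n^{3,1}/\gamma\to\sum_{i=1}^{n-2}\binom{n-i}2\binom n3^{-1}E_i\quad\text{in }L^2.$$
These weights sum to one, and for $n\ge4$ they are unequal. The limit then has variance greater than $1/(n-2)$. In contrast, the invariant unbiased estimator $(n-2)^{-1}\sum_{q=1}^{n-2}K_q(Z_1,\dots,Z_n)$, divided by $\gamma$, has limiting variance $1/(n-2)$. It is therefore strictly better for large $\gamma$.

For $n=3$, evaluate $(K_1+K_2)/2$ at $(Z_1,Z_2,Z_3,0)$. This is the same function of $(E_1,E_2,E_3)$ as for a sample of size four, so it is unbiased. After division by $\gamma$, its limiting variance is $1/2<1$. ∎

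## Appendix D. Proofs for Section 3

### D.1. Upper bounds

Let $T_j$ be tuned to fixed $(a,\varepsilon)$, with $\mathcal J_n$ and $\mathcal M_n$ as in Section 4. The envelope $A$ and the distribution $F\in\mathcal F([-a,a-1],A)$ may depend on $n$ arbitrarily, so all conclusions are uniform.

The grid satisfies $\sum_{j\in\mathcal J_n,\,j\ge i}1/j\le c/i$. If $\mu\in\mathcal M_n$ has smallest support point $j_0$, then
$$\varepsilon^2j_0^{-1/2}\le v(\mu)\le j_0^{-1/2}. \tag{D.1}$$
For large $j_0$, Proposition 2.3(c) thus yields
$$(\operatorname{var}N_\mu)^{1/2}\le(1+\varepsilon/2)\,a\,v(\mu). \tag{D.2}$$
If $j_0\to\infty$, the coefficients of $N_\mu/v(\mu)$ tend to zero uniformly, and $R_\mu=o_p(v(\mu))$. Lyapunov's theorem, applied along subsequences on which the variance converges, gives for fixed $z>0$ and either sign
$$\limsup_{n\to\infty}\mathbb P\bigl(\pm(T_\mu^Z-\gamma)>e^\varepsilon az\,v(\mu)\bigr)\le1-\Phi\Bigl(\frac{e^\varepsilon z}{1+\varepsilon/2}\Bigr)<1-\Phi(z). \tag{D.3}$$

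**Lemma D.1 (Bias).** *Let $k\le n$ and $\delta>0$ depend on $n$, with $k\to\infty$ and $B(k)\le\delta$. Put $\mathcal J^*=\{j\in\mathcal J_n:j\le e^{-2\varepsilon}k\}$. Then $\max_{j\in\mathcal J^*}|\Delta_j|=O_p(\delta)$. For every sequence $j_n\to\infty$, with probability tending to one,*
$$|\Delta_j|\le B(e^\varepsilon j)+\varepsilon\delta\qquad\text{for all }j\in\mathcal J^*\text{ with }j\ge j_n.$$

*Proof.* We may assume $j_n\le\max\mathcal J^*$. The mean and variance of $ne^{-S_{(j+1)}}$ are at most $j+1$. By Chebyshev's inequality, with probability tending to one, $ne^{-S_{(j+1)}}\le e^\varepsilon j$ for all $j\in\mathcal J^*$ with $j\ge j_n$. On this event, monotonicity gives $e^{S_{(j+1)}}\ge e^\varepsilon n/k$ for every $j\in\mathcal J^*$.

Since $a>1/2$, we have $\mathbb P(W\le\varepsilon)\ge(1-e^{-\varepsilon/2})^2\ge\varepsilon^2/5$. By (3.2), on the same event,
$$A(e^{S_{(j+1)}})\le A(e^\varepsilon n/k)\le5\delta/\varepsilon^2,\qquad j\in\mathcal J^*.$$

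Let $\beta_j=\mathbb E[\Delta_j\mid S_{(j+1)}]$. By (A.3),
$$\mathbb E\bigl[(\Delta_j-\beta_j)^2\,\mathbf 1\{A(e^{S_{(j+1)}})\le5\delta/\varepsilon^2\}\bigr]\le c\delta^2/j.$$
Summing over the grid shows that $\max|\Delta_j-\beta_j|$ is $O_p(\delta)$ over $\mathcal J^*$, and $o_p(\delta)$ over its elements $j\ge j_n$.

On the event above, $|\beta_j|\le5\delta/\varepsilon^2$ for all $j\in\mathcal J^*$. For $j\ge j_n$, (A.3) and Proposition 2.3(a) give
$$|\beta_j|\le B(ne^{-S_{(j+1)}})+\varepsilon^4A(e^{S_{(j+1)}})\le B(e^\varepsilon j)+5\varepsilon^2\delta.$$
As $5\varepsilon^2<\varepsilon$, both statements follow. ∎

**Lemma D.2 (Weights).** *Let $\delta=\delta_n(a,A,z)$, where $z$ may depend on $n$, and suppose that $k_0=(az/\delta)^2\to\infty$. Put $k^*=\sup\{x\le n:A_a(n/x)<\delta\}$. Then $k_0\le k^*$ and $B(k^*)\le\delta$. For large $n$, there is $\mu\in\mathcal M_n$, supported in $[e^{-4\varepsilon}\varepsilon k_0,\,e^{-2\varepsilon}k^*]$, such that*
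$$\sum_j\mu_jB(e^\varepsilon j)+az\,v(\mu)\le e^{4\varepsilon}\delta.$$

*Proof.* Put $w(x)=(\delta-A_a(n/x))_+$ on $(0,n)$ and $\bar w=\int w$. Since $w\le\delta$ and $\int w^2=a^2z^2$, we have $k^*\ge k_0$ and $\bar w\ge\delta k_0$. The inequality $B(k^*)\le\delta$ is immediate from (3.2).

The density $w/\bar w$ is non-increasing. It is therefore a mixture of uniform densities on $(0,Y)$, for a random variable $Y\in(0,k^*]$. If $Y'$ is an independent copy of $Y$, then
$$\mathbb E[1/Y]=\delta/\bar w\le1/k_0,\qquad\mathbb E[1/\max(Y,Y')]=\int(w/\bar w)^2=(az/\bar w)^2.$$
Consequently,
$$\mathbb EB(Y)+az\,\{\mathbb E[1/\max(Y,Y')]\}^{1/2}=\frac1{\bar w}\int w(x)\{A_a(n/x)+w(x)\}\,dx=\delta. \tag{D.4}$$

Replace $Y$ by the nearest point of $[\varepsilon k_0,k_0/\varepsilon^2]$. Since $\mathbb P(Y<\varepsilon k_0)\le\varepsilon$ and $B(\varepsilon k_0)\le\delta$, the first term in (D.4) increases by at most $\varepsilon\delta$. The second increases by at most $az\varepsilon k_0^{-1/2}=\varepsilon\delta$.

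Let $\mu$ be the distribution of the largest grid point not exceeding $e^{-2\varepsilon}Y$. For large $n$, this point is at least $e^{-4\varepsilon}Y$. So $\mu$ belongs to $\mathcal M_n$, has the stated support, and satisfies the inequality with right-hand side $e^{2\varepsilon}(1+2\varepsilon)\delta\le e^{4\varepsilon}\delta$. ∎

*Proof of the upper bound in Theorem 3.1.* We have $a>1/2$ and $\Gamma\subset[-a,a-1]$. Take $\mu$ from Lemma D.2; it does not depend on $F$. Apply (D.3), and apply Lemma D.1 with $k=k^*$. For large $n$, this gives
$$r_n(T_\mu)\le e^\varepsilon az\,v(\mu)+\sum_j\mu_jB(e^\varepsilon j)+\varepsilon\delta\le e^{6\varepsilon}\delta.$$
Since $\varepsilon$ is arbitrary, the upper bound follows. ∎

*Proof of Corollary 3.2.* The Cauchy–Schwarz inequality gives $k\{\delta_n-B(k)\}\le az\sqrt k$, so $\delta_n\le\delta_n'$.

Put $w_1(x)=(\delta_n'-A_a(n/x))_+\mathbf 1\{x<n\}$, and let $w_2$ be the derivative of $\min(\delta_n'x,az\sqrt x)$. Both functions are non-increasing. By the definition of $\delta_n'$, we have $\int_0^xw_1\le\int_0^xw_2$ for all $x$. Now $\int(w_i-u)_+=\sup_x\int_0^x(w_i-u)$ for $u>0$. Integrating over $u>t\delta_n'$, with $0<t<1/2$, yields
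$$\int(w_1-t\delta_n')_+^2\le\int(w_2-t\delta_n')_+^2=a^2z^2\Bigl(\frac14+\frac12\ln\frac1{2t}\Bigr).$$
For $t=e^{-3/2}/2$, the right-hand side equals $a^2z^2$. Hence $\delta_n\ge(1-t)\delta_n'$.

In particular $\delta_n'\to0$. Choose $k$ with $B(k)+az/\sqrt k\le e^\varepsilon\delta_n'$, so that $k\to\infty$. Let $j$ be the largest grid point not exceeding $e^{-2\varepsilon}k$. Lemma D.1 and (D.3) give $r_n(T_j)\le e^{5\varepsilon}\delta_n'$ for large $n$.

For $A(t)=Ct^\rho$, we have $B(k)=aC(n/k)^\rho/\{(1-\rho)(a-\rho)\}$. Minimizing over $k$ and dividing by (3.1) gives the ratio $\frac12(2/\lambda)^\lambda$. This ratio equals one at $\lambda\in\{1/2,1\}$, is strictly log-concave in $\lambda$, and is maximal at $\lambda=2/e$. ∎

### D.2. Lower bound

**Lemma D.3 (Least favourable distributions).** *Fix $\gamma\in\mathbb R$, $\varepsilon>0$ and $\theta=\pm e^{-\varepsilon}$. Let $A$ and $z$ depend on $n$, with $z$ bounded away from zero. Suppose that $\delta=\delta_n(a(\gamma),A,z)$ satisfies $\delta z^b\to0$ for all $b\ge0$. Let $P_n$ be the law of a $\operatorname{GP}(\gamma)$ sample.*

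*For large $n$, there are $F_n\in\mathcal F(\{\gamma+\theta\delta\},A)$ and laws $Q_n$, at total variation distance $o(1)$ from $F_n^{\otimes n}$, such that under $Q_n$,*
$$\ell_n:=\ln\frac{dQ_n}{dP_n}=G_n+\frac{\zeta_n^2}2+o_p(z^2),\qquad\zeta_n^2:=\operatorname{var}G_n\le(e^{-\varepsilon}+o(1))z^2.$$
*Here $G_n$ is a sum of centered i.i.d. variables, bounded in absolute value by a constant tending to zero.*

*Proof.* Write $a=a(\gamma)$ and $\|\phi\|^2=\int_0^\infty\phi^2e^{-s}ds$.

**Part 1: the perturbation.** For $s\ge0$, put
$$w(s)=\bigl(\delta-A_a(e^{s+\varepsilon})\bigr)_+,\qquad y(s)=\int_0^se^{-\gamma(s-u)}w(u)\,du,\qquad\phi=\frac{(a+\gamma)y-w}a.$$
The function $w$ is non-decreasing, and $\|w\|^2\le e^\varepsilon a^2z^2/n$ by (1.3). Let $s_0=\inf\{s:w(s)>0\}$. Below $s_0$ we have $\phi=0$. Above $s_0$, the relation $tA_a'(t)=a\{A_a(t)-A(t)\}$ gives, almost everywhere,
$$\phi'+\gamma\phi=w-w'/a=\delta-A(e^{s+\varepsilon}). \tag{D.5}$$

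We claim that $\|\phi\|=\|w\|/a$. If $\gamma\le-1/2$, then $\phi=-w/a$ and there is nothing to prove. If $\gamma>-1/2$, then $\|y\|$ and $\|y'\|$ are finite and $y(0)=0$. Integration by parts gives $\|y'+by\|^2=\|y'\|^2+b(b+1)\|y\|^2$ for real $b$. The claim follows because $w=y'+\gamma y$, $-a\phi=y'-ay$ and $\gamma(\gamma+1)=a(a-1)$.

Choose $\nu\in(0,1/2)$, with $\nu>-\gamma$ in case $\gamma>-1/2$. Put $\xi=\delta^{1-2\nu}z^{2\nu}$, which tends to zero. We have $w\le\delta$ and, by monotonicity, $w(s)^2e^{-s}\le\|w\|^2$. Interpolating between these bounds gives $w(s)\le c\xi(e^s/n)^\nu$. The same bound, with another constant, then holds for $|\phi(s)|+\int_0^s|\phi|$. With $s_1=\ln(n/\xi)$, it follows that
$$\sup_{s\le s_1}|\phi(s)|+\int_0^{s_1}|\phi|\le c\xi^{1-\nu}\to0,\qquad ne^{-s_1}\to0. \tag{D.6}$$
Redefine $\phi$ to be zero beyond $s_1$, and put $\Lambda(s)=\int_0^s(1+\theta\phi)^{-1}$. By (D.6), $\sup_s|\Lambda(s)-s|\to0$.

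**Part 2: the distribution $F_n$.** Define $V$ on $[0,\Lambda(s_1)]$ by $V(\Lambda(s))=h_\gamma(e^s)$. Continue it beyond $\Lambda(s_1)$, with matching first derivative, by requiring $V''/V'=\gamma+\theta\delta$. Let $F_n$ have tail quantile function $V(\ln t)$.

For $s<s_1$, we have $V'(\Lambda(s))=e^{\gamma s}\{1+\theta\phi(s)\}$, and therefore
$$g(e^{\Lambda(s)})=\gamma+\theta\{\phi'(s)+\gamma\phi(s)\}.$$
By (D.5), the distance of this number from $\gamma+\theta\delta$ is $|\theta|A(e^{s+\varepsilon})$ for $s>s_0$. For $s<s_0$ the distance is $|\theta|\delta$, and there $\delta\le A_a(e^{s+\varepsilon})\le A(e^{s+\varepsilon})$. In both cases it is at most $A(e^{\Lambda(s)})$ for large $n$.

The regularity required by Condition 1 could fail only at $s_0=\Lambda(s_0)$, when $s_0>0$. If $t_A<e^{s_0+\varepsilon}$, then $w$ is Lipschitz near $s_0$. Otherwise $e^{s_0}<t_A$, and nothing is required there. Hence $F_n\in\mathcal F(\{\gamma+\theta\delta\},A)$.

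**Part 3: the likelihood ratio.** Let $Q_n$ be the law of the sample $h_\gamma(e^{S_i^*})$, where $S_i^*=\Lambda^{-1}(S_i)$. This sample coincides with $(V(S_i))_i$ unless some $S_i$ exceeds $\Lambda(s_1)$. By (D.6), that event has probability $o(1)$.

Since $S_i^*$ has density $\Lambda'e^{-\Lambda}$,
$$\ell_n=\theta\sum_i\Bigl\{\int_0^{S_i^*}\phi\,d\Lambda-\phi(S_i^*)\Bigr\}+\sum_i\bigl\{\theta\phi(S_i^*)-\ln(1+\theta\phi(S_i^*))\bigr\}.$$
Call the first term $G_n$. Its summands are $\theta I(\phi\circ\Lambda^{-1})(S_i)$, with $I$ as in Appendix B. They are centered and uniformly $o(1)$, and
$$\zeta_n^2=n\theta^2\,\mathbb E[\phi(S_1^*)^2]\le(1+o(1))\,n\theta^2\|w\|^2/a^2\le(e^{-\varepsilon}+o(1))z^2.$$
The second sum has mean $(1/2+o(1))\zeta_n^2$ and variance $o(\zeta_n^2)$. ∎

*Proof of the lower bound in Theorem 3.1.* Choose $\gamma$ in the interior of $\Gamma$ with $a(\gamma)\ge e^{-\varepsilon}a$, and put $\delta=\delta_n(a(\gamma),A,z)$. By (S), $\delta\to0$ and $\delta\ge e^{-\varepsilon}\delta_n(a,A,z)$.

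Suppose that $r_n(\hat\gamma_n)<e^{-\varepsilon}\delta$ along a subsequence. Passing to a further subsequence, we may assume that $P_n(\hat\gamma_n>\gamma)\le1/2$, and we apply Lemma D.3 with $\theta>0$. The case $P_n(\hat\gamma_n<\gamma)\le1/2$ is symmetric, with $\theta<0$. We may also assume that $\zeta_n\to\zeta$, where $0\le\zeta<z$. Then $\ell_n$ converges in distribution to $N(\zeta^2/2,\zeta^2)$ under $Q_n$. With $t=e^{-\zeta^2/2}$,
$$Q_n(\hat\gamma_n>\gamma)\le t/2+\mathbb E_{Q_n}(1-te^{-\ell_n})_+\to\Phi(\zeta)<1-\alpha.$$
For large $n$, the estimator therefore underestimates the index of $F_n\in\mathcal F(\Gamma,A)$ by at least $e^{-\varepsilon}\delta$ with probability greater than $\alpha$. This is a contradiction. The lower limit of the ratio in the theorem is thus at least $e^{-2\varepsilon}$, for every $\varepsilon>0$. ∎

## Appendix E. Proofs for Section 4

We keep the conventions of Appendix D.1.

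**Lemma E.1.** *With probability tending to one, $|T_\mu^Z-\gamma|\le e^\varepsilon az_nv(\mu)$ for all $\mu\in\mathcal M_n$.*

*Proof.* There are $O(\ln z_n)$ grid points below $\varepsilon^{-4}z_n^3$. By (A.4), the maximum of $\sqrt j\,|T_j^Z-\gamma|$ over these points is $o_p(z_n)$. In view of (D.1), this settles all $\mu$ whose smallest support point $j_0$ is at most $z_n^3$.

Further, $\sum_{j\in\mathcal J_n}j\,\mathbb ER_j^2\le c$, so that $\sup_\mu|R_\mu|/v(\mu)=O_p(1)$. It remains to bound $N_\mu$ for $j_0>z_n^3$. Bernstein's inequality for exponential variables reads
$$\mathbb P\Bigl(\Bigl|\sum_ib_i(E_i-1)\Bigr|>x\Bigr)\le2\exp\Bigl(-\frac{x^2}{2\sum_ib_i^2+2x\max_i|b_i|}\Bigr).$$
By (D.2) and since $z_nj_0^{-1/2}\to0$, it gives, uniformly in such $\mu$,
$$\mathbb P\bigl(|N_\mu|>(1+3\varepsilon/4)\,az_nv(\mu)\bigr)=o(1/\ln n).$$
For a fixed integer $L$, only $O(\ln n)$ elements of $\mathcal M_n$ have masses that are all multiples of $1/L$. With probability tending to one, the bound $|N_\mu|\le(1+3\varepsilon/4)az_nv(\mu)$ thus holds for all of those with $j_0>z_n^3$. They include the point masses.

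Any other $\mu$ is within $\ell^1$ distance $c/L$ of one of these elements, with no new support points. By (B.4), $v$ is a norm. Passing from one measure to the other therefore changes both $N_\mu/z_n$ and $v(\mu)$ by at most $cj_0^{-1/2}/L$. By (D.1), a sufficiently large $L$ completes the proof. ∎

*Proof of Theorem 4.1.* First consider rule (4.1) with deterministic $a\ge a(\gamma)$, applied to all $n$ observations. Let $\delta=\delta_n(a,A,z_n)$, which tends to zero uniformly in $A\le A^*$ by (S). Take $k_0$, $k^*$ and $\mu^*=\mu$ from Lemma D.2, with $z=z_n$.

Let $k_1$ be the largest grid point not exceeding $k_0/z_n$. Then $k_1\to\infty$ and $k_1=o(k_0)$, while
$$k_1^{-1/2}=o(\delta),\qquad\delta=o(z_nk_1^{-1/2}). \tag{E.1}$$

*The point $k_1$ is accepted.* Every $\mu$ supported in $[d,k_1]$ has $v(\mu)\ge k_1^{-1/2}$. By Lemma E.1, Lemma D.1 and (A.4), uniformly over such $\mu\in\mathcal M_n$,
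$$|T_\mu-T_{k_1}|\le e^\varepsilon az_nv(\mu)+O_p(k_1^{-1/2})+O_p(\delta)=(e^\varepsilon+o_p(1))\,az_nv(\mu).$$
Hence $\hat k\ge k_1$ with probability tending to one.

*The error at $\hat k$.* By (A.4) and (E.1), the maximum of $|T_j^Z-\gamma|$ over grid points $j\ge k_1$ is $o_p(\delta)$. Lemma D.1 then shows that, with probability tending to one,
$$|T_j-\gamma|\le B(e^\varepsilon j)+2\varepsilon\delta\qquad\text{for all }j\in\mathcal J_n\cap[k_1,e^{-2\varepsilon}k^*]. \tag{E.2}$$
If $\hat k\le e^{-2\varepsilon}k^*$, this gives $|T_{\hat k}-\gamma|\le(1+2\varepsilon)\delta$. Otherwise, $\mu^*$ is among the measures tested in (4.1) at $\hat k$, and its support lies in the range covered by (E.2). In that case,
$$|T_{\hat k}-\gamma|\le e^{2\varepsilon}az_nv(\mu^*)+\sum_j\mu_j^*B(e^\varepsilon j)+2\varepsilon\delta\le e^{8\varepsilon}\delta.$$

*GP samples.* Here $\Delta_j=0$ for all $j$. The acceptance argument applies with $n$ in place of $k_1$, so $\hat k=n$ with probability tending to one. The error of $T_n$ is bounded by (D.3).

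*The pilot.* On the event (A.5), $\tilde a$ takes finitely many values as $\gamma$ ranges over $\Gamma$. It is independent of the remaining $n'\sim n$ observations, so the conclusions above apply conditionally on $\tilde a$. By (S), for large $n$,
$$e^{8\varepsilon}\delta_{n'}(\tilde a,A,z_{n'})\le e^{15\varepsilon}\delta_n(a(\gamma),A,z_n).$$
Likewise, $e^\varepsilon\tilde a/\sqrt{n'}\le e^{15\varepsilon}a(\gamma)/\sqrt n$. Both statements follow. ∎

*Proof of Theorem 4.2.* Fix $\gamma$ in the interior of $\Gamma$, and choose $\varepsilon>0$ with $\theta=e^{-\varepsilon}\ge1-\eta/2$. By (3.1), the function $\rho\mapsto\delta_n(a(\gamma),Ct^\rho,z_n)$ is continuous on $[\rho_1,\rho_2]$ and bounded by a negative power of $n$. The ratio of its values at $\rho_2$ and $\rho_1$ exceeds a positive power of $n$. It therefore takes values $\delta^{(1)}<\dots<\delta^{(J)}$, with $J\ge c\ln n$, whose consecutive ratios are at least $9/\eta$.

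The events
$$\Omega_i=\{\eta\delta^{(i)}/4\le\hat\gamma_n-\gamma\le2\delta^{(i)}\},\qquad i=1,\dots,J,$$
are disjoint. Choose $i=i_n$ with $P_n(\Omega_i)\le1/J$, and apply Lemma D.3 to the corresponding envelope with $z=z_n$. Under $Q_n$, we have $\ell_n\le(e^{-\varepsilon}+o_p(1))\ln\ln n$. With $b=e^{-\varepsilon/2}<1$, it follows that
$$Q_n(\Omega_i)\le Q_n(\ell_n>b\ln\ln n)+(\ln n)^b\,P_n(\Omega_i)\to0.$$
So $\Omega_i$ has vanishing probability under $F_n$ as well.

Outside $\Omega_i$, the distance between $\hat\gamma_n$ and the index $\gamma+\theta\delta^{(i)}$ of $F_n$ is at least $(1-3\eta/4)\delta^{(i)}$. By (S), replacing $a(\gamma)$ by $a(\gamma+\theta\delta^{(i)})$ changes $\delta^{(i)}$ by a factor $1+o(1)$. This proves the theorem. ∎
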